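\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}_{n,d}}
\newcommand{\pv}{$\mathsf{PV}$}

\title{Counting cubes suffices for the average analysis\\ of the Plantinga-Vegter algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cucker, Erg\"ur and Tonelli-Cueto proved that the number of cubes produced by the subdivision algorithm of Plantinga and Vegter is polynomial in the degree, both on average and in the smoothed sense. We give a short, self-contained proof of their theorem, in every dimension and for both of the interval tests they consider. A fixed cube of width $w$ in $\R^n$ fails the test with probability $O(w^{n+1/2})$, and there are $O(w^{-n})$ dyadic cubes of that width, so the expected cost is bounded by a geometric series. Neither condition numbers nor continuous amortization are needed. The exponents also improve: for plane curves of degree $d$, the bounds $O(d^5)$ and $O(d^7)$ become $O(d^4)$ and $O(d^5)$.
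\end{abstract}

\section{Introduction}

The algorithm published by Plantinga and Vegter in 2004~\cite{PV} meshes an implicit curve or surface by cutting a cube into smaller ones until each of them passes an interval test. Its cost is measured by the number of resulting cubes. In 2017 Burr, Gao and Tsigaridas~\cite{BGT17,BGT20} showed that this number can be exponential in the worst case. Two years later Cucker, Erg\"ur and Tonelli-Cueto~\cite{CET19} showed that, in fixed dimension, its expectation is polynomial in the degree for a wide class of random polynomials, and also for random perturbations of any given polynomial.

The proof in~\cite{CET19}, and in its journal version~\cite{CET22}, passes through a local condition number. Lipschitz estimates and a regularity inequality turn this number into a local size bound, and continuous amortization~\cite{BKY} turns the size bound into an integral. A condition number theorem, a subgaussian concentration inequality and the small ball theorem of Rudelson and Vershynin~\cite{RV} then give a tail estimate, which is integrated. The test of~\cite{BGT17} requires a further argument, based on distances to complex zero sets. The later analyses we know of~\cite{CETnorms,TT} treat other tests or other random models, and they are condition-based as well.

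Most of this can be dispensed with, because the cubes that the algorithm may visit are known before the input is drawn. It is enough to add up their probabilities of failing, and for each cube we need only look at its midpoint. The proof has three steps.
\begin{enumerate}
\item If a cube of width $w$ fails, then the gradient of the homogenized input is $O(w)$ at one point, determined by the cube (Proposition~\ref{prop:fail}).
\item This gradient has $n+1$ coordinates, so it is that small with probability $O(w^{n+1/2})$ (Lemma~\ref{lem:ball} and Markov's inequality).
\item These probabilities sum to a geometric series (Proposition~\ref{prop:count}).
\end{enumerate}
Nothing beyond calculus, linear algebra and elementary probability is quoted. In particular, we prove the small ball estimate that we use.

Several ingredients are borrowed. From~\cite{CET19} we take the setting, the use of homogenization, and the splitting of a bad event into ``the norm is large'' and ``a projection is small''. Lemma~\ref{lem:ball} is not new: it is due to Rudelson and Vershynin~\cite{RV} and, with this constant, to Livshyts, Paouris and Pivovarov~\cite{LPP}, who adapted Ball's cube slicing argument~\cite{Ball}. Our proof of it runs Barthe's transport proof of the Brascamp-Lieb inequality~\cite{Barthe} directly on the densities. Counting a random tree level by level, and bounding Taylor coefficients by a majorant, are classical devices. Our contribution is to show that they can replace the whole condition-based analysis.

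\subsection{Notation}

Fix $n,d\geq1$. The space $\Pd$ of real polynomials in $n$ variables of degree at most $d$ has dimension $N=\binom{n+d}{n}$. We write the homogenization of $f\in\Pd$ as
\[
F=\sum_{|\alpha|=d}\binom{d}{\alpha}^{1/2}c_\alpha X^\alpha,\qquad \alpha\in\mathbb{N}^{n+1},
\]
so that $f(x)=F(1,x)$. The entries of $c\in\R^N$ are the \emph{Weyl coordinates} of $f$, and $\|f\|:=\|c\|$ is its \emph{Weyl norm}. Norms of vectors are Euclidean, $\partial f$ and $\partial F$ are gradients, $\log$ is in base $2$, and $0^0=1$. Cubes are axis-parallel.

\subsection{Outline}

Section~\ref{sec:pv} recalls the algorithm and its two tests, and Section~\ref{sec:main} states the results. Section~\ref{sec:geom} contains the first step of the proof, and Section~\ref{sec:prob} the other two.

\section{The \pv\ Algorithm}\label{sec:pv}

On input $(f,a)$, with $f\in\Pd\setminus\{0\}$ and $a>0$, the subdivision routine starts from $[-a,a]^n$. While some current cube fails the test, that cube is replaced by its $2^n$ subcubes of half the width. We write $\#(f,a)$ for the final number of cubes, with $\#(f,a)=\infty$ if the routine does not stop.

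Two tests are analyzed in~\cite{CET19}. Let $J$ be a cube with midpoint $m$ and width $w$.

\begin{enumerate}
\item[(W)] \emph{The Weyl norm test}~\cite[\S4.2]{CET19}. Put
\[
h(x)=\frac{1}{\|f\|(1+\|x\|^2)^{(d-1)/2}},\qquad
h'(x)=\frac{1}{d\|f\|(1+\|x\|^2)^{d/2-1}}.
\]
We are given any interval approximations such that all points of $\square[hf](J)$ are within $(1+\sqrt d)\sqrt n\,w/2$ of $(hf)(m)$, and all points of the box $\square[h'\partial f](J)$ are within $(1+\sqrt{d-1})\,nw/2$ of $(h'\partial f)(m)$. The cube \emph{fails} if $0\in\square[hf](J)$ and $\langle u,v\rangle=0$ for some $u,v\in\square[h'\partial f](J)$.

\item[(T)] \emph{The Taylor test}~\cite{BGT17,BGT20}. The \emph{centered form} on $J$ of a polynomial $g$, with $g(m+X)=\sum_\beta g_\beta X^\beta$, is the interval with center $g(m)$ and radius $\sum_{\beta\neq0}|g_\beta|(w/2)^{|\beta|}$. The cube \emph{fails} if $0$ lies both in the centered form of $f$ on $J$ and in that of $\langle\partial f(X),\partial f(Y)\rangle$ on $J\times J$.
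\end{enumerate}
The choice of test will enter our bounds only through the number
\[
\lambda:=n\sqrt d\quad\text{for (W)},\qquad\qquad \lambda:=e\,nd\quad\text{for (T)}.
\]

\section{Main result}\label{sec:main}

\subsection{Randomness Model}

A real random variable $\xi$ has \emph{anti-concentration constant} $\rho$ if $\PP(|\xi-u|\leq\varepsilon)\leq\rho\varepsilon$ for all $u\in\R$ and $\varepsilon>0$. Equivalently, $\xi$ has a density bounded by $\rho/2$.

\begin{defi}[\cite{CET19}]
A random $g\in\Pd$ is \emph{dobro} with parameters $K$ and $\rho$ if its Weyl coordinates $c_\alpha$ are independent, centered, have anti-concentration constant $\rho$, and satisfy $(\E|c_\alpha|^p)^{1/p}\leq K\sqrt p$ for all $p\geq1$.
\end{defi}

Note that $K\geq\E|c_\alpha|\geq\int_0^{1/\rho}(1-\rho s)\,ds$, and so $K\rho\geq1/2$.

\subsection{Average and Smoothed Complexity}

In the statements below, the test is either (W) or (T), the polynomial $g\in\Pd$ is dobro with parameters $K$ and $\rho$, and $C_n:=24(n+1)\sqrt{2n+1}$.

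\begin{theo}\label{thm:average}
For all $a>0$,
\[
\E\,\#(g,a)\leq10\max\{1,a^n\}\Big(C_n\,\lambda\,d^{\frac{n+1}{2}}\,K\rho\Big)^n.
\]
\end{theo}

\begin{theo}\label{thm:smoothed}
Let $f\in\Pd\setminus\{0\}$, $\sigma>0$ and $q_\sigma=f+\sigma\|f\|g$. For all $a>0$,
\[
\E\,\#(q_\sigma,a)\leq10\max\{1,a^n\}\Big(C_n\,\lambda\,d^{\frac{n+1}{2}}\,(K+1/\sigma)\rho\Big)^n.
\]
\end{theo}

The exponent of $d$ is thus $(n^2+2n)/2$ for (W) and $(n^2+3n)/2$ for (T). In particular we recover Theorems~3.1 and~3.2 of~\cite{CET19}, which read as follows.

\begin{cor}\label{cor:original}
Let $c_1\geq1$ and $c_2\geq2$, with $c_2\geq35$ if $n=1$. In the average case put $\gamma=c_1c_2K\rho$. In the smoothed case assume $c_1K\geq1$ and put $\gamma=c_1c_2K\rho\,(1+1/\sigma)$. Then the expected number of cubes is at most
\begin{align*}
d^{\frac{n^2+3n}{2}}\max\{1,a^n\}\,2^{\frac{n^2+16n\log n}{2}}\,\gamma^{n+1}&\qquad\text{for (W)},\\
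d^{\frac{n^2+5n}{2}}\max\{1,a^n\}\,2^{\frac{7n^2+9n\log n}{2}}\,\gamma^{n+1}&\qquad\text{for (T)}.
\end{align*}
\end{cor}

In~\cite{CET19}, $c_1$ and $c_2$ are unspecified universal constants in two inequalities that remain true when the constants are enlarged, so the lower bounds on $c_2$ are no restriction. The condition $c_1K\geq1$ is the standing normalization of~\cite[Remark~7.6]{CET19}, on which the smoothed analysis there relies. Theorem~\ref{thm:smoothed} does not need it.

\section{Geometric framework}\label{sec:geom}

\subsection{The Weyl norm}

Let $\nu(x)=\big(\binom d\alpha^{1/2}x^\alpha\big)_{|\alpha|=d}$ for $x\in\R^{n+1}$. Then $F(x)=\langle c,\nu(x)\rangle$, and the multinomial theorem gives $\langle\nu(x),\nu(x')\rangle=\langle x,x'\rangle^d$. We draw two consequences. First, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:eval}
|F(x)|\leq\|f\|\,\|x\|^d.
\end{equation}
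Second, for a unit vector $y$, let $A_y$ be the $(n+1)\times N$ matrix with rows $\partial_i\nu(y)/\sqrt d$. Differentiating $\langle x,x'\rangle^d$ once in $x$ and once in $x'$, at $x=x'=y$, we get
\begin{equation}\label{eq:gram}
\partial F(y)=\sqrt d\,A_yc,\qquad A_yA_y^T=I+(d-1)yy^T\succeq I.
\end{equation}

\subsection{Interval approximations}

\begin{prop}\label{prop:fail}
Let $J$ be a cube with midpoint $m$ and width $w$. Put $R=\sqrt{1+\|m\|^2}$ and $y=(1,m)/R$. If $J$ fails the test for $f$, then
\[
\|\partial F(y)\|\leq\tfrac72\,d\lambda w\|f\|.
\]
\end{prop}

\begin{proof}
Put $z=\partial f(m)$. It suffices to show that
\begin{equation}\label{eq:small}
|f(m)|\leq\lambda w\|f\|R^{d-1}\quad\text{and}\quad\|z\|\leq\tfrac52\,d\lambda w\|f\|R^{d-2}.
\end{equation}
Indeed, Euler's identity gives $\partial F(1,m)=\big(d\,f(m)-\langle m,z\rangle,\ z\big)$. This vector has norm at most $d|f(m)|+R\|z\|$, and it equals $R^{d-1}\partial F(y)$.

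For both tests we use that, for $r\geq0$,
\begin{equation}\label{eq:quad}
\|z\|^2\leq2r\|z\|+r^2\quad\Longrightarrow\quad\|z\|\leq(1+\sqrt2)\,r\leq\tfrac52\,r.
\end{equation}

\emph{Test} (W). Both distances in the definition of the test are at most $\lambda w$. So $|(hf)(m)|\leq\lambda w$, which is the first half of~\eqref{eq:small}. Moreover, $\langle z+u,z+v\rangle=0$ for some $u,v$ of norm at most $r:=\lambda w/h'(m)$. Expanding this product and applying~\eqref{eq:quad} gives the second half.

\emph{Test} (T). Let $s_k$ be the sum of the absolute values of the coefficients of degree $k$ in $f(m+X)$, and let $t=R/(d\sqrt n)$. Replacing the coefficients of $f$ and the coordinates of $m$ by their absolute values cannot decrease any $s_k$, and it changes neither $\|f\|$ nor $R$. After this replacement, $\sum_ks_kt^k$ is the value of $f$ at $m+(t,\dots,t)$. Hence, by~\eqref{eq:eval},
\[
\sum_ks_kt^k\leq\|f\|(R+t\sqrt n)^d\leq e\|f\|R^d=:S.
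\]
Substituting the values of $S$ and $t$, we see that~\eqref{eq:small} follows from
\[
|f(m)|\leq Sw/t\quad\text{and}\quad\|z\|\leq\tfrac52\,Sw/t^2.
\]
If $w\geq t$, these hold because $|f(m)|=s_0\leq S$ and $\|z\|\leq s_1\leq S/t$.

Let $w<t$. The centered form of $f$ contains $0$ and has radius $\sum_{k\geq1}s_k(w/2)^k\leq Sw/t$, which gives the first inequality. Since $k\leq2^{k-1}$, the radii $r_i$ of the centered forms of the $\partial_if$ satisfy
\[
r:=\sum_ir_i=\sum_{k\geq2}k\,s_k(w/2)^{k-1}\leq w\sum_{k\geq2}s_kt^{k-2}\leq Sw/t^2.
\]
The centered form of $\sum_i\partial_if(X)\,\partial_if(Y)$ has center $\|z\|^2$ and radius at most
\[
\sum_i\big((|z_i|+r_i)^2-z_i^2\big)\leq2r\|z\|+r^2.
\]
As it contains $0$, the second inequality follows from~\eqref{eq:quad}.
\end{proof}

\section{Probabilistic analyses}\label{sec:prob}

\subsection{A small ball estimate}

\begin{lem}\label{lem:ball}
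Let $c\in\R^N$ have independent coordinates with anti-concentration constant $\rho$, and let $A$ be a $k\times N$ matrix with $AA^T\succeq I$. Then, for all $r>0$,
\[
\PP(\|Ac\|\leq r)\leq(\sqrt e\,\rho\,r)^k.
\]
\end{lem}

\begin{proof}
The coordinates have densities $\varphi_i\leq M:=\rho/2$. We may assume these are positive and continuous: add to $c$ an independent Gaussian vector, which preserves the bound $M$, and let its variance tend to $0$.

Let $H=\ker A$, which has codimension $k$. If $\|Ac\|\leq r$, then the component of $c$ in $H^\perp$ lies in a ball of radius $r$, whose volume is at most $(2r)^k$. By Fubini's theorem, it is enough to bound the integral of the density of $c$ over each translate of $H$ by $(\sqrt eM)^k$. Translating the $\varphi_i$, we are left to prove
\begin{equation}\label{eq:slice}
\int_H\prod_i\varphi_i(x_i)\,dx\leq(\sqrt eM)^k.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $H$ and let $b_i\in[0,1]$ be its diagonal entries, so that $\sum_i(1-b_i)=k$. Given $\tau_1,\dots,\tau_N\geq0$, the operator $\Pi\,\mathrm{diag}(\tau)$ on $H$ is symmetric and positive semidefinite. Let $(v_j)$ be an orthonormal basis of $H$ made of its eigenvectors. Then $\sum_iv_{ji}^2=1$ and $\sum_jv_{ji}^2=b_i$, so the weighted AM-GM inequality gives
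\begin{equation}\label{eq:det}
\det\big(\Pi\,\mathrm{diag}(\tau)|_H\big)=\prod_j\sum_iv_{ji}^2\tau_i\geq\prod_i\tau_i^{b_i}.
\end{equation}

Define increasing $C^1$ functions $T_i$ by $\int_{-\infty}^{T_i(s)}e^{-\pi u^2}du=\int_{-\infty}^s\varphi_i(u)\,du$, so that $\varphi_i=e^{-\pi T_i^2}\,T_i'$. Define $\Theta:H\to H$ by
\[
\Theta(x)=\Pi\big(\sqrt{b_1}\,T_1(x_1),\dots,\sqrt{b_N}\,T_N(x_N)\big).
\]
Then $\|\Theta(x)\|^2\leq\sum_ib_iT_i(x_i)^2$. The derivative $D\Theta(x)$ is the operator in~\eqref{eq:det} with $\tau_i=\sqrt{b_i}\,T_i'(x_i)$. Its determinant is therefore positive, so it is positive definite, and hence $\Theta$ is injective. Using $\varphi_i\leq M^{1-b_i}\varphi_i^{b_i}$ and then~\eqref{eq:det}, we obtain
\begin{align*}
\prod_i\varphi_i(x_i)&\leq M^k\,e^{-\pi\sum_ib_iT_i(x_i)^2}\prod_iT_i'(x_i)^{b_i}\\
&\leq M^k\Big(\prod_ib_i^{-b_i/2}\Big)\,e^{-\pi\|\Theta(x)\|^2}\det D\Theta(x).
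\end{align*}
Since $b^{-b}\leq e^{1-b}$, the product in parentheses is at most $e^{k/2}$. By a change of variables, the integral of $e^{-\pi\|\Theta\|^2}\det D\Theta$ over $H$ is at most $1$. This proves~\eqref{eq:slice}.
\end{proof}

\subsection{Counting cubes}

From now on, $p:=(n+1)(2n+1)$.

\begin{prop}\label{prop:count}
Let $f\in\Pd$ have independent Weyl coordinates with anti-concentration constant $\rho$, and suppose that $\E\|f\|^p\leq L^p$. Then
\[
\E\,\#(f,a)\leq1+9\big(24\,a\lambda\sqrt d\,\rho L\big)^n.
\]
\end{prop}

\begin{proof}
Put $\Lambda=6\lambda\sqrt d\,\rho L$. Fix a cube $J$ of width $w$, and let $\eta=\Lambda w$ and $u>0$. If $J$ fails, then by Proposition~\ref{prop:fail} and~\eqref{eq:gram}, either $\|f\|>uL$ or $\|A_yc\|\leq\frac72\sqrt d\,\lambda w\,uL$. The matrix $A_y$ is not random. So Markov's inequality and Lemma~\ref{lem:ball}, with $k=n+1$ and $\frac72\sqrt e<6$, give
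\[
\PP(J\text{ fails})\leq u^{-p}+(\eta u)^{n+1}.
\]
Choosing $u=\eta^{-1/(2n+2)}$, we get $\PP(J\text{ fails})\leq2\eta^{n+1/2}$.

After $j$ halvings, $[-a,a]^n$ consists of $2^{jn}=(2a\Lambda/\eta_j)^n$ cubes, each with $\eta=\eta_j:=2a\Lambda\,2^{-j}$. Let $Z$ be the number of failing cubes among all of these, for all $j\geq0$. Bounding the probability of failure by $1$ when $\eta_j>1$, we obtain
\[
\E Z\leq(2a\Lambda)^n\Big(\sum_{\eta_j>1}\eta_j^{-n}+2\sum_{\eta_j\leq1}\eta_j^{1/2}\Big)
\leq(2a\Lambda)^n\Big(2+\frac{2}{1-2^{-1/2}}\Big)\leq9\,(2a\Lambda)^n.
\]
Only failing cubes are subdivided, and each subdivision adds $2^n-1$ cubes. Hence $\#(f,a)\leq1+2^nZ$, and the claim follows.
\end{proof}

\subsection{Average and Smoothed Complexity Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:average} and~\ref{thm:smoothed}]
The triangle inequality in $L^{p/2}$, applied to $\|g\|^2=\sum_\alpha c_\alpha^2$, gives $(\E\|g\|^p)^{1/p}\leq K\sqrt{pN}$. Consequently $(\E\|q_\sigma\|^p)^{1/p}\leq\|f\|(1+\sigma K\sqrt{pN})$. Also, the Weyl coordinates of $q_\sigma$ are independent with anti-concentration constant $\rho/(\sigma\|f\|)$.

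Put $\theta=K\rho$ in the average case and $\theta=(K+1/\sigma)\rho$ in the smoothed case. In both cases Proposition~\ref{prop:count} applies, and the product $\rho L$ appearing there is at most $\theta\sqrt{pN}$. Since $N=\prod_{i=1}^n(1+d/i)\leq(n+1)d^n$, we have $24\sqrt{pN}\leq C_nd^{n/2}$. The expected number of cubes is thus at most $1+9\big(aC_n\lambda\,d^{(n+1)/2}\theta\big)^n$. As $\theta\geq1/2$, both theorems follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
With $\theta$ as above, the hypotheses give $\gamma\geq c_2\theta\geq2\theta\geq1$. The exponents of $d$ in the theorems are smaller than those in the corollary, so only the remaining factors need to be compared.

For $n\geq2$ we have $10^{1/n}C_n\leq180\,n^{3/2}$. The remaining factor is then at most $(90\,n^{5/2}\gamma)^n$ for (W), and at most $(90e\,n^{5/2}\gamma)^n$ for (T). It suffices to note that $90\,n^{5/2}\leq2^{n/2}n^8$ and $90e\,n^{5/2}\leq2^{7n/2}n^{9/2}$.

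For $n=1$ we have $\gamma^2\geq35^2\theta/2$. Hence $10C_1\theta\leq832\,\theta\leq2^{1/2}\gamma^2$ and $10e\,C_1\theta\leq2^{7/2}\gamma^2$.
\end{proof}

\end{document}
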